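\documentclass[12pt]{article}

\usepackage{times}
\usepackage{fullpage}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[breaklinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\braket}[2]{\langle #1, #2 \rangle}
\newcommand{\OR}{\mathrm{OR}}
\newcommand{\AND}{\mathrm{AND}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newenvironment{proof}[1][Proof: ]
{\noindent {\bf #1}}
{{\hfill $\Box$}\par\medskip}

\begin{document}
\title{A note on the sign degree of bounded-depth formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lee \cite{Lee09} showed that formulas with $n$ leaves have sign degree at most
$\sqrt n$, which is optimal when the depth is unrestricted.  For depth $k$,
O'Donnell and Servedio \cite{OS10} proved an upper bound of
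$n^{\alpha_k}(\log n)^{O(k)}$, where $\alpha_k=(2^{k-1}-1)/(2^k-1)$, and Sherstov
\cite{She18a} proved a lower bound of $\Omega(n^{(k-1)/(2k-1)})$.  The two
exponents differ for every $k\ge 3$.

We close this gap, logarithmic factors included.  For every fixed $k$, the
largest sign degree of a formula of size $n$ and depth $k$ is
$\Theta((n\log n)^{\alpha_k})$.  The constant in the upper bound does not depend
on $k$.  The lower bound is attained by read-once formulas.  It comes from a
composition lemma for rational approximation, applied to a gate whose inputs
are subformulas of many different sizes.
\end{abstract}

\section{Introduction}
The sign degree $\deg_\infty(f)$ of a Boolean function $f$ is the least degree of
a real polynomial that has the same sign as $f$ on every input.  For functions
computed by small formulas, the best general upper bounds come from quantum
computing.  Algorithms for evaluating formulas \cite{FGG08, ACRSZ10, Rei09} yield
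low-degree polynomials by the method of Beals et al.\ \cite{BBCMW01}.  Lee
\cite{Lee09} combined these algorithms with a composition lemma, found
independently by Sherstov \cite{She13a}, and obtained $\deg_\infty(f)\le\sqrt n$
for every formula of size $n$.  Reichardt \cite{Rei11} later showed that degree
$O(\sqrt n)$ suffices even for pointwise approximation.  The parity function shows
that Lee's bound cannot be lowered as a function of $n$ alone.

The picture is less complete once depth is taken into account.  Here a formula is
a tree of $\AND$ and $\OR$ gates of arbitrary fan-in with literals at the leaves.
Its size is the number of leaves, and its depth is the largest number of gates on
a path from the root to a leaf.  Write $\Delta(n,k)$ for the largest sign degree
of a formula of size at most $n$ and depth at most $k$, and put
\[
\alpha_k=\frac{2^{k-1}-1}{2^k-1},
\qquad\mbox{so that}\qquad
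\alpha_2=\frac13,\quad \alpha_3=\frac37,\quad \alpha_4=\frac{7}{15}.
\]
At depth two, $\Delta(n,2)$ is $\Omega(n^{1/3})$ by Minsky and Papert \cite{MP69}
and $O(n^{1/3}\log n)$ by Klivans and Servedio \cite{KS04}.  For larger depth, the
best bounds we know of are
\[
\Omega\bigl(n^{(k-1)/(2k-1)}\bigr)\le \Delta(n,k)\le n^{\alpha_k}(\log n)^{O(k)},
\]
due to Sherstov \cite{She18a} and to O'Donnell and Servedio \cite{OS10},
respectively.  At depth three, for example, they leave the exponent between $2/5$
and $3/7$.  Sherstov also showed that his exponent is optimal for {\em regular}
formulas, where all gates on a level have the same fan-in.  Stronger lower bounds
are known for constant-depth circuits \cite{She18b, SW19}, but these are measured
against the number of variables and allow the size to be polynomially larger.

We show that there is an absolute constant $A$ such that, for all $n\ge2$ and
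$k\ge1$,
\[
A^{-k}\,(n\log n)^{\alpha_k}\;\le\;\Delta(n,k)\;\le\;A\,(n\log n)^{\alpha_k}.
\]
Thus $\Delta(n,k)=\Theta((n\log n)^{\alpha_k})$ for every fixed $k$.  The upper
bound improves on $\sqrt n$ until the depth is nearly $\log\log n$, and it replaces
the factor $(\log n)^{O(k)}$ of \cite{OS10} by the correct one.  The lower bound is
the main contribution.  It improves on \cite{She18a} by a polynomial factor at
every fixed depth $k\ge3$, so irregular formulas are strictly harder than regular
ones.  At depth two it improves on \cite{MP69} by a factor of $(\log n)^{1/3}$.

The lower bound is proved by induction on depth.  As in \cite{She18a}, we study
rational approximations $P/N$ whose numerator and denominator have different
degrees.  As in the hardness amplification of Bun and Thaler \cite{BT15}, we use
the fact that a conjunction of $b$ copies of a function can withstand
approximations whose range is exponential in $b$.  The new step is to feed
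groups of $b,2b,4b,\ldots$ subformulas into a single gate, with smaller
subformulas in the larger groups.  The largest group limits the ratio $P/N$ to a
value that the group before it can withstand.  That group improves the limit, and
so on, until the first group brings the ratio down to a constant.

\section{Preliminaries}
Boolean functions map $\{-1,+1\}^m$ to $\{-1,+1\}$, and $+1$ means true.  We write
$\log$ for the logarithm to base two and $\ln$ for the natural logarithm.  For real
functions on the cube, $\braket{\mu}{p}=\sum_x\mu(x)p(x)$, and inequalities are
pointwise.  Conjunctions such as $f\wedge f$ are always taken on disjoint sets of
variables.

For real $D\ge0$, a function $\xi$ has {\em pure high degree} $D$ if
$\braket{\xi}{p}=0$ whenever $\deg p<D$.  Pure high degrees add under tensor
products, which is the observation behind the composition lemma of
\cite{Lee09,She13a}.  So if $\xi$ has pure high degree $D>0$, then for every $\mu$
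and every polynomial $p$ on $b$ blocks of variables,
\begin{equation}\label{eq:degree}
\theta\mapsto\braket{(\mu+\theta\xi)^{\otimes b}}{p}
\quad\mbox{is a polynomial of degree at most } \deg(p)/D .
\end{equation}
In particular, it is constant when $\deg p<D$.

We also use Chebyshev's inequality \cite{Riv90}.  If a real or complex polynomial
$Q$ has degree at most $t$, then for real $x$ with $|x|\ge1$,
\begin{equation}\label{eq:cheb}
|Q(x)|\le\bigl(|x|+\sqrt{x^2-1}\bigr)^t\max_{[-1,1]}|Q|\le(2|x|)^t\max_{[-1,1]}|Q| .
\end{equation}
Since $\frac{1+z}{1-z}\le e^{3z}$ for $0\le z\le1/\sqrt2$, a change of variable gives
\begin{equation}\label{eq:extrapolate}
|Q(0)|\le\exp\bigl(3t\sqrt{\theta_0/\theta_1}\bigr)\max_{[\theta_0,\theta_1]}|Q|
\qquad\mbox{for } 0<\theta_0\le\theta_1/2 .
\end{equation}

The following property is the one we carry through the induction.

\begin{definition}
Let $\rho\ge1$ be real and $L\ge1$ an integer.  A Boolean function $f$ is
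$(\rho,L)$-{\em hard} if there is a probability distribution $\nu$ on its true inputs
with the following property.  For every integer $1\le T\le L$ and all polynomials
$N,P$ such that
\[
\deg N<\rho,\qquad \deg P<\rho\sqrt{LT},\qquad |P|\le N\ \mbox{ on the false inputs of } f,
\]
we have $|\braket{\nu}{P}|\le 8^T\braket{\nu}{N}$.  If this is required only when
$N\ge0$ on the whole cube, then $f$ is {\em weakly} $(\rho,L)$-hard.
\end{definition}

A $(\rho,L)$-hard function has sign degree at least $\rho$.  Indeed, if $p$ had
degree below $\rho$ and the same sign as $f$, then $N=-p$ and $P=0$ would violate
the definition.  The basic example is a single gate.  The next lemma is a form of
the small-error degree bound of Buhrman et al.\ \cite{BCWZ99}.

\begin{lemma}\label{lem:and}
The function $\AND_{18L}$ is $(1,L)$-hard.
\end{lemma}

\begin{proof}
Let $\nu$ be the point mass on the true input.  The polynomial $N$ is a nonnegative
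constant.  Let $Q(\theta)$ be the expectation of $P$ when each variable is
independently false with probability $\theta$.  Then $Q(0)=\braket{\nu}{P}$ and
$\deg Q\le\sqrt{LT}$.  For $T/(9L)\le\theta\le1$ we have
\[
|Q(\theta)|\le N+(1-\theta)^{18L}|Q(0)|\le N+e^{-2T}|Q(0)| .
\]
By (\ref{eq:extrapolate}), $|Q(0)|\le e^T(N+e^{-2T}|Q(0)|)$.  Hence
$|Q(0)|\le2e^TN\le8^TN$.
\end{proof}

Linear programming duality turns hardness into a family of dual witnesses, all
dominated by one distribution.

\begin{lemma}\label{lem:dual}
Let $f$ be $(\rho,L)$-hard with distribution $\nu$.  There are a probability
distribution $\lambda$ and real functions $\sigma_1,\ldots,\sigma_L$, all supported on
the false inputs of $f$, such that
\begin{enumerate}
\item $\lambda-\nu$ has pure high degree $\rho$.
\item $\sigma_T-\nu$ has pure high degree $\rho\sqrt{LT}$ for each $T$.
\item $|\sigma_T|\le16^T\lambda$ for each $T$.
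\end{enumerate}
\end{lemma}

\begin{proof}
Fix $T$, and consider the polyhedral cone of pairs $(\lambda',\sigma')$ supported on the
false inputs with $|\sigma'|\le8^T\lambda'$.  We claim that it contains a pair
$(\lambda_T,\sigma_T)$ satisfying conditions 1 and 2.  If not, Farkas' lemma gives
polynomials with $\deg N<\rho$ and $\deg P<\rho\sqrt{LT}$ such that
$\braket{\lambda'}{N}\ge\braket{\sigma'}{P}$ throughout the cone, but
$\braket{\nu}{N}<\braket{\nu}{P}$.  Taking point masses shows that $8^T|P|\le N$ on
the false inputs.  The pair $N,8^TP$ then contradicts hardness.

Each $\lambda_T$ is nonnegative, and has total mass one by condition 1.  Let
$\lambda=\sum_T2^{-T}\lambda_T/\sum_T2^{-T}$.  Then $\lambda$ satisfies condition 1, and
$\lambda_T\le2^T\lambda$ gives condition 3.
\end{proof}

Finally, we need a Bernstein-type inequality.  It says that the expectation of a
nonnegative polynomial of low degree changes slowly when a product distribution is
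tilted.

\begin{lemma}\label{lem:tilt}
Let $\mu$ be a probability distribution, let $\xi$ be a real function with
$|\xi|\le\mu$, and let $N\ge0$.  Suppose that
$\varphi(\theta)=\braket{(\mu+\theta\xi)^{\otimes b}}{N}$ has degree at most $d$, where
$d>0$.  Then $|\varphi(\theta)|\le\varphi(0)\exp(2\theta\sqrt{bd})$ for all $\theta\ge0$.
\end{lemma}

\begin{proof}
For real $y$ we have $|\mu+iy\xi|\le\sqrt{1+y^2}\,\mu$, and so
$|\varphi(iy)|\le e^{by^2/2}\varphi(0)$.  If $\varphi(0)=0$ then $\varphi$ vanishes
identically, so assume $\varphi(0)=1$.  Put $y_0=\sqrt{d/b}$.  Then
$|\varphi(iy)|\le e^{d/2}$ for $|y|\le y_0$, and (\ref{eq:cheb}) gives
$|\varphi(iy)|\le e^{d/2}(2|y|/y_0)^d$ for $|y|\ge y_0$.  Poisson's inequality for the
right half-plane holds for every linear polynomial, and therefore for $\varphi$.  For
$\theta>0$ it yields
\begin{align*}
\ln|\varphi(\theta)|&\le\frac1\pi\int_{-\infty}^{\infty}
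\frac{\theta\,\ln|\varphi(iy)|}{\theta^2+y^2}\,{\rm d}y\\
&\le\frac{2\theta}{\pi}\left(\int_0^{y_0}\frac b2\,{\rm d}y
+\int_{y_0}^\infty\frac{d/2+d\ln(2y/y_0)}{y^2}\,{\rm d}y\right)
=\frac{2(2+\ln2)}{\pi}\,\theta\sqrt{bd}.
\end{align*}
The constant on the right is less than $2$.
\end{proof}

\section{Composition lemma}\label{sec:composition}
Let $f$ be $(\rho,L)$-hard, with $\nu,\lambda,\sigma_T$ as in Lemma~\ref{lem:dual}, and let
\[
G(x^1,\ldots,x^b)=\neg f(x^1)\wedge\cdots\wedge\neg f(x^b).
\]
The distribution $\lambda^{\otimes b}$ is supported on the true inputs of $G$, while one
block from the support of $\nu$ is enough to make $G$ false.  Fix $c=2^{-10}$.

The lemma has three parts.  The first bounds the ratio of $P$ to $N$ with no prior
information.  The second allows $P$ a higher degree and improves a known bound of
$e^{cb}$ to $e^{cb/2}$.  The third improves $e^{cb}$ to the bound in the definition of
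hardness.

\begin{lemma}\label{lem:main}
There are absolute constants $\eta>0$ and $b_*$ such that the following holds for
$b\ge b_*$.  Let $N,P$ be polynomials with $N\ge0$ everywhere and $|P|\le N$ on the false
inputs of $G$.  Suppose that $\deg N<R$, where $R\le\eta b\rho$ and $R\le\rho L$.  Write
$P_0=\braket{\lambda^{\otimes b}}{P}$ and $N_0=\braket{\lambda^{\otimes b}}{N}$.
\begin{enumerate}
\item If $\deg P\le\eta b\rho$, then $|P_0|\le e^{cb/2}N_0$.
\item If $|P|\le e^{cb}N$ everywhere and $\deg P\le\eta b\rho\sqrt L$, then
$|P_0|\le e^{cb/2}N_0$.
\item Let $S,T$ be positive integers with $S\le L$, $16^S\le b^{1/10}$,
$R\le\rho\sqrt{LS}$ and $T\le\eta b$.  If $|P|\le e^{cb}N$ everywhere and
$\deg P\le\eta\rho\sqrt{LbT}$, then $|P_0|\le8^TN_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We take $\eta$ sufficiently small, and then $b_*$ sufficiently large.  Define
\[
\pi_{\tau,\theta}=\lambda+\tau(\lambda-\sigma_1)+\theta(\nu-\sigma_1),\qquad
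\bar P(\tau,\theta)=\braket{\pi_{\tau,\theta}^{\otimes b}}{P},\qquad
\bar N(\tau,\theta)=\braket{\pi_{\tau,\theta}^{\otimes b}}{N}.
\]
By Lemma~\ref{lem:dual}, $\lambda-\sigma_1$ has pure high degree $\rho$, and
$\nu-\sigma_1$ has pure high degree $\rho\sqrt L$.  In particular, $\pi_{\tau,\theta}$ has
total mass one.  Let $\kappa=8c=1/128$.  As $|\sigma_1|\le16\lambda$, for
$0\le\tau\le3\kappa$ and $0\le\theta\le\kappa$ the function $\pi_{\tau,\theta}$ is a
probability distribution with $\pi_{\tau,\theta}\ge\lambda/2$.

Now let $0\le\tau,\theta\le\kappa$.  The restriction of $\pi_{\tau,\theta}$ to the false
inputs of $f$ is
\[
(1+\tau)\lambda-(\tau+\theta)\sigma_1=(1-\theta)\pi_{\tau',0},\qquad\mbox{where}\quad
\tau'=\frac{\tau+\theta}{1-\theta}\le\tau+2\theta\le3\kappa .
\]
So the true inputs of $G$ contribute $(1-\theta)^b\bar P(\tau',0)$ to
$\bar P(\tau,\theta)$.  The false inputs contribute at most $\bar N(\tau,\theta)$ in
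absolute value.  Therefore
\begin{equation}\label{eq:split}
|\bar P(\tau,\theta)|\le\bar N(\tau,\theta)+e^{-b\theta}|\bar P(\tau',0)|
\qquad\mbox{for }0\le\tau,\theta\le\kappa .
\end{equation}

\medskip\noindent{\em A coarse bound on $\bar N$.}
We first show that
\begin{equation}\label{eq:coarse}
|\bar N(\tau,\theta)|\le e^{cb/4}N_0\qquad\mbox{for }|\tau|,|\theta|\le1 .
\end{equation}
Let $q=\lceil R/\rho\rceil\le L$.  Since $\rho\sqrt{Lq}\ge\rho q\ge R$, by (\ref{eq:degree})
we may replace $\nu$ by $\sigma_q$ in $\pi_{\tau,\theta}$ without changing $\bar N$.  The
resulting function is
\[
\lambda+\tau(\lambda-\sigma_1)+\theta\sum_{t=1}^{q-1}(\sigma_{t+1}-\sigma_t).
\]
Write it as $\sum_{t\ge0}\xi_t$, where $\xi_0=\lambda$, the function $\xi_t$ is the $t$th
term of the sum, and $\tau(\lambda-\sigma_1)$ is included in $\xi_1$.  Then $\xi_t$ has pure
high degree $t\rho$, and $|\xi_t|\le300^t\lambda$.  Expand the $b$th tensor power into terms
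$\xi_{t_1}\otimes\cdots\otimes\xi_{t_b}$.  Such a term is orthogonal to $N$ unless
$\sum t_i<R/\rho\le\eta b$.  As $N\ge0$, it contributes at most $300^{\sum t_i}N_0$ in
absolute value.  With $z=c/3000$ we get
\[
|\bar N(\tau,\theta)|\le N_0\sum_{t_1,\ldots,t_b\ge0}300^{\sum t_i}z^{\sum t_i-\eta b}
=N_0\,z^{-\eta b}(1-c/10)^{-b}\le N_0\,z^{-\eta b}e^{cb/8}.
\]
This gives (\ref{eq:coarse}) when $\eta$ is small.

\medskip\noindent{\em Part 1.}
Let $Q(\theta)=\bar P(-\theta,\theta)$, and note that
$\pi_{-\theta,\theta}=(1-\theta)\lambda+\theta\nu$.  By (\ref{eq:degree}), $\deg Q\le\eta b$.
For $1/2\le\theta\le1$, the true inputs of $G$ contribute $(1-\theta)^bP_0$ to $Q(\theta)$,
and the false inputs contribute at most $\bar N(-\theta,\theta)$ in absolute value.  By
(\ref{eq:extrapolate}) and (\ref{eq:coarse}),
\[
|P_0|=|Q(0)|\le e^{3\eta b}\bigl(e^{cb/4}N_0+2^{-b}|P_0|\bigr).
\]
For $\eta\le c/24$ and large $b$, it follows that
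$|P_0|\le2e^{3cb/8}N_0\le e^{cb/2}N_0$.

\medskip\noindent{\em Part 2.}
Let $Q(\theta)=\bar P(0,\theta)$.  Again $\deg Q\le\eta b$ by (\ref{eq:degree}).  For
$\kappa/2\le\theta\le\kappa$, inequalities (\ref{eq:split}) and (\ref{eq:coarse}) give
\[
|Q(\theta)|\le\bar N(0,\theta)+e^{-b\kappa/2}e^{cb}\bar N(\tau',0)\le2e^{cb/4}N_0 .
\]
By (\ref{eq:extrapolate}), $|P_0|\le2e^{3\eta b}e^{cb/4}N_0\le e^{cb/2}N_0$.

\medskip\noindent{\em Part 3.}
Here we need finer control of $\bar N$ in both variables.  The polynomial
$\bar N(\tau,0)$ has degree at most $\eta b$, and $|\lambda-\sigma_1|\le17\lambda$.  So
Lemma~\ref{lem:tilt} gives
\begin{equation}\label{eq:tau}
\bar N(\tau,0)\le\exp(34\sqrt\eta\,b\tau)N_0\le e^{b\tau/8}N_0
\qquad\mbox{for }0\le\tau\le3\kappa .
\end{equation}

Next fix $0\le\tau\le\kappa$.  Since $R\le\rho\sqrt{LS}$, we may replace $\nu$ by $\sigma_S$:
\[
\bar N(\tau,\theta)=\braket{(\pi_{\tau,0}+\theta(\sigma_S-\sigma_1))^{\otimes b}}{N}.
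\]
This has degree at most $\sqrt S$ in $\theta$, because $\sigma_S-\sigma_1$ has pure high
degree $\rho\sqrt L$.  Moreover
$|\sigma_S-\sigma_1|\le2b^{1/10}\lambda\le4b^{1/10}\pi_{\tau,0}$.  By Lemma~\ref{lem:tilt},
\[
|\bar N(\tau,\theta)|\le\bar N(\tau,0)\exp\bigl(8b^{3/5}S^{1/4}\theta\bigr)
\qquad\mbox{for }\theta\ge0.
\]
Put $\gamma=b^{-2/3}$.  As $S\le\log b$ and $b$ is large,
$|\bar N(\tau,\theta)|\le2\bar N(\tau,0)$ on $[0,\gamma]$.  By (\ref{eq:cheb}), it follows
that $|\bar N(\tau,\theta)|\le2(4/\gamma)^{\sqrt S}\bar N(\tau,0)$ on $[\gamma,1]$.

We cancel this growth with a damping factor.  Let $\mathcal T_v$ be the Chebyshev
polynomial of degree $v=\lceil b^{2/5}\rceil$, and let
\[
V(\theta)=\mathcal T_v\!\left(\frac{1+\gamma-2\theta}{1-\gamma}\right)\Big/\,
\mathcal T_v\!\left(\frac{1+\gamma}{1-\gamma}\right).
\]
Then $V(0)=1$ and $|V|\le1$ on $[0,1]$.  The denominator is at least
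$\frac12e^{2v\sqrt\gamma}$, so $|V|\le2\exp(-2b^{1/15})$ on $[\gamma,1]$.  For large $b$ this
is smaller than $(4/\gamma)^{-\sqrt S}$.  Together with (\ref{eq:tau}), we obtain
\begin{equation}\label{eq:theta}
|V(\theta)|\,\bar N(\tau,\theta)\le2e^{b\tau/8}N_0\qquad\mbox{for }0\le\tau,\theta\le\kappa .
\end{equation}

Now consider
\[
\Phi=\max_{0\le\tau\le3\kappa}e^{-b\tau/4}|\bar P(\tau,0)|,
\]
and let $\tau$ attain the maximum.  As $|P_0|\le\Phi$, it suffices to show
$\Phi\le8^TN_0$.  If $\tau\ge\kappa$, then the bound $|P|\le e^{cb}N$ and (\ref{eq:tau}) give
$\Phi\le e^{cb-b\kappa/8}N_0=N_0$.

Suppose instead that $\tau<\kappa$, and let $Q(\theta)=V(\theta)\bar P(\tau,\theta)$.  By
(\ref{eq:degree}), $\deg Q\le\eta\sqrt{bT}+v\le2\eta\sqrt{bT}$ for large $b$.  Put
$\theta_0=4T/b\le4\eta\le\kappa/2$.  For $\theta_0\le\theta\le\kappa$, inequalities
(\ref{eq:split}) and (\ref{eq:theta}) and the definition of $\Phi$ give
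\[
|Q(\theta)|\le2e^{b\tau/8}N_0+e^{-b\theta}e^{b(\tau+2\theta)/4}\Phi
\le e^{b\tau/4}\bigl(2N_0+e^{-2T}\Phi\bigr).
\]
The factor in (\ref{eq:extrapolate}) for the interval $[\theta_0,\kappa]$ is at most
$\exp(12\eta T/\sqrt\kappa)\le e^{T/4}$.  Since $|Q(0)|=e^{b\tau/4}\Phi$, we conclude that
$\Phi\le e^{T/4}(2N_0+e^{-2T}\Phi)$.  Hence $\Phi\le4e^{T/4}N_0\le8^TN_0$.
\end{proof}

\section{Sign degree of formulas}
We now prove the bounds announced in the Introduction, starting with the lower bound.

\begin{theorem}\label{thm:main}
There is an absolute constant $A$ such that the following holds for all $n\ge2$ and $k\ge1$.
\begin{enumerate}
\item Some read-once formula of size at most $n$ and depth at most $k$ has sign degree at
least $A^{-k}(n\log n)^{\alpha_k}$.
\item Every formula of size at most $n$ and depth at most $k$ has sign degree at most
$A(n\log n)^{\alpha_k}$.
\end{enumerate}
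\end{theorem}

\subsection{Lower bound}
Lemma~\ref{lem:main} assumes that $N\ge0$, so it can only establish weak hardness.  To
remove this assumption we use Sherstov's theorem on conjunctions.

\begin{theorem}[Sherstov \cite{She13a}]\label{thm:conj}
Let $f,g$ be Boolean functions, neither identically false, and let
$d=\deg_\infty(f\wedge g)$.  There are rational functions $p_1/q_1$ and $p_2/q_2$, with
numerators and denominators of degree at most $4d$, such that
$\|f-p_1/q_1\|_\infty+\|g-p_2/q_2\|_\infty<1$.
\end{theorem}

\begin{lemma}\label{lem:weak}
Let $r\ge1$.  If $F$ is weakly $(8r,u)$-hard, then $F\wedge F\wedge F$ is $(r,u)$-hard.
\end{lemma}

\begin{proof}
Let $\nu$ be the distribution for $F$.  We claim that $\deg_\infty(F\wedge F)\ge r$.
Otherwise Theorem~\ref{thm:conj} gives $p,q$ of degree below $4r$ with
$\|F-p/q\|_\infty<1/2$.  Let $P=(q+p)^2$ and $N=(q-p)^2/9$.  Then $P<q^2/4<N$ on the false
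inputs of $F$, and $P>9q^2/4>81N$ on the true inputs.  This contradicts weak hardness with
$T=1$.

By the dual characterization of sign degree (see \cite{Lee09,She13a}), there are therefore
distributions $\mu_+$ and $\mu_-$ on the true and false inputs of $F\wedge F$ such that
$\mu_+-\mu_-$ has pure high degree $r$.  We show that $\mu_+\otimes\nu$ witnesses the
hardness of $(F\wedge F)(x)\wedge F(y)$.  Given $N,P,T$ as in the definition, let
\[
N'(y)=\braket{\mu_+}{N(\cdot,y)},\qquad P'(y)=\braket{\mu_+}{P(\cdot,y)}.
\]
Since $\deg N<r$, we have $N'(y)=\braket{\mu_-}{N(\cdot,y)}\ge0$ for every $y$.  If $F(y)$ is
false, then $|P'(y)|\le N'(y)$.  Weak hardness now gives
$|\braket{\nu}{P'}|\le8^T\braket{\nu}{N'}$.
\end{proof}

Let $a_k=2^{k-1}-1$, so that $a_k=2a_{k-1}+1$ and $\alpha_k=a_k/(2a_k+1)$.  Let
$\ell(u)=\lceil\log(2u)\rceil$.

\begin{lemma}\label{lem:induction}
There is an absolute constant $C\ge18$ such that the following holds.  For all integers
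$k,u\ge1$ and every real $r$ with $1\le r\le(u\,\ell(u))^{a_k}$, there is an $(r,u)$-hard
read-once formula of depth at most $k$ and size at most $C^kr^2u$.
\end{lemma}

\begin{proof}
We use induction on $k$.  For $k=1$ we have $r=1$, and Lemma~\ref{lem:and} applies.  Let
$k\ge2$.  Fix an integer $B\ge\max\{2^{42},b_*,64/\eta^2\}$, where $\eta\le1$ and $b_*$ come
from Lemma~\ref{lem:main}, and let $C=24\cdot2561\,B$.  Put
\[
\ell=\min\{\ell(u),\lfloor r\rfloor\},\qquad w=u\ell,\qquad d=\min\{r,u^2\ell\}.
\]
Let $J$ be the least positive integer with $2^J\ell\ge d$.  As $d\ge\ell$, we have
$2^J\le2d/\ell\le2u^2$.  For $0\le j\le J$ define
\[
b_j=2^jBw,\qquad d_j=\min\{2^jw,d\},\qquad\rho_j=\frac r{d_j},\qquad
L_j=\left\lceil2560\left(d_j+\frac{d_j^2}{4^j\ell}\right)\right\rceil .
\]
Note that $\ell\le d_j\le r$, so $\rho_j\ge1$.

\medskip\noindent{\em The formula.}
We check that $\rho_j\le(L_j\,\ell(L_j))^{a_{k-1}}$.  This is clear if $\rho_j=1$.  Otherwise
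$d_j<r$, so $d_j$ is either $2^jw$ or $u^2\ell$.  In both cases $d_j\ge w$ and
$L_j\ge u^2\ell$.  In particular $r>w$.  This forces $\ell=\ell(u)$, since
$\ell=\lfloor r\rfloor<\ell(u)$ would imply $u\ge2$ and $w\ge2\lfloor r\rfloor>r$.  Hence
$r\le w^{a_k}$, and
\[
\rho_j\le r/w\le w^{a_k-1}=(u^2\ell\cdot\ell)^{a_{k-1}}\le(L_j\,\ell(L_j))^{a_{k-1}}.
\]
By induction there is a $(\rho_j,L_j)$-hard read-once formula $f_j$ of depth at most $k-1$
and size at most $C^{k-1}\rho_j^2L_j$.  Let $G_j$ be the conjunction of $b_j$ copies of
$\neg f_j$, and let
\[
F=G_0\wedge G_1\wedge\cdots\wedge G_J .
\]
Our formula is $F\wedge F\wedge F$.  After pushing negations to the leaves and merging the
top conjunctions into one gate, it is read-once and has depth at most $k$.

\medskip\noindent{\em Its size.}
Using $2^jw/d_j\le1+2^jw/d$ and $J+1\le2+2\log u\le2u$, we find
\begin{align*}
\sum_{j=0}^Jb_j\rho_j^2L_j&\le2561\,Br^2\sum_{j=0}^J\left(\frac{2^jw}{d_j}+\frac u{2^j}\right)\\
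&\le2561\,Br^2\left(J+1+\frac{2^{J+1}w}{d}+2u\right)\le8\cdot2561\,Br^2u .
\end{align*}
So $F\wedge F\wedge F$ has size at most $C^kr^2u$.

\medskip\noindent{\em The hypotheses of the composition lemma.}
Let $R=8r=8d_j\rho_j$ and $S=\lceil\ell/40\rceil$.  We have $\eta b_j\ge8\cdot2^ju\ell\ge8d_j$
and $L_j\ge8d_j$.  We also have $d_J\le2^J\ell$ and $d_j\le2^j\ell\sqrt{L_j}$.  These give, for
every $j$,
\begin{equation}\label{eq:hyp1}
R\le\eta b_j\rho_j,\qquad R\le\rho_jL_j,\qquad Ru\le\eta b_J\rho_J,\qquad
Ru\le\eta b_j\rho_j\sqrt{L_j}.
\end{equation}
Next, $S\le\ell\le L_0$ and $16^S\le16(4u)^{1/10}\le b_0^{1/10}$.  Finally,
$L_0S\ge64d_0^2$ and $L_0b_0\ge Bud_0^2$.  So for $1\le T\le u$,
\begin{equation}\label{eq:hyp2}
R\le\rho_0\sqrt{L_0S},\qquad T\le\eta b_0,\qquad R\sqrt{uT}\le\eta\rho_0\sqrt{L_0b_0T}.
\end{equation}

\medskip\noindent{\em Its hardness.}
By Lemma~\ref{lem:weak}, it suffices to show that $F$ is weakly $(R,u)$-hard.  Let $\lambda_j$
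be the distribution that Lemma~\ref{lem:dual} gives for $f_j$, and put
\[
F_j=G_j\wedge\cdots\wedge G_J,\qquad
\Lambda_j=\lambda_j^{\otimes b_j}\otimes\cdots\otimes\lambda_J^{\otimes b_J}.
\]
The distribution $\Lambda_j$ is supported on the true inputs of $F_j$.  Fix $1\le T\le u$.
Call a pair $N,P$ {\em admissible for} $F_j$ if $N\ge0$ everywhere, $\deg N<R$,
$\deg P<R\sqrt{uT}$, and $|P|\le N$ on the false inputs of $F_j$.  Note that then
$\deg P<Ru$.  We show by downward induction on $j$ that every admissible pair satisfies
\begin{equation}\label{eq:chain}
|\braket{\Lambda_j}{P}|\le M_j\braket{\Lambda_j}{N},\qquad\mbox{where } M_0=8^T
\mbox{ and } M_j=e^{cb_j/2}\mbox{ for } j\ge1 .
\end{equation}
For $j=J$ this is part 1 of Lemma~\ref{lem:main}, by (\ref{eq:hyp1}).  For $j<J$, write
$F_j=G_j(x)\wedge F_{j+1}(y)$ and let
\[
N'(x)=\braket{\Lambda_{j+1}}{N(x,\cdot)},\qquad P'(x)=\braket{\Lambda_{j+1}}{P(x,\cdot)}.
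\]
Averaging does not increase degrees, and $N'\ge0$.  If $G_j(x)$ is false, then
$|P'(x)|\le N'(x)$.  For every $x$, the pair $N(x,\cdot),P(x,\cdot)$ is admissible for
$F_{j+1}$, so
\[
|P'(x)|\le e^{cb_{j+1}/2}N'(x)=e^{cb_j}N'(x).
\]
We may therefore apply Lemma~\ref{lem:main} to $N',P'$, using part 2 if $j\ge1$ and part 3 if
$j=0$.  The remaining hypotheses were checked above.  This proves (\ref{eq:chain}), and the
case $j=0$ says that $F$ is weakly $(R,u)$-hard.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 1: ]
If $k=1$ or $n<C^{2k}$, a single variable suffices, provided $A\ge C^2$.  Otherwise let
$m=n/C^k\ge\sqrt n\ge C^k$, and put
\[
z=m^{1/(2a_k+1)},\qquad h=\log(2z),\qquad\beta=2\alpha_k<1,\qquad
u=\lceil4z/h^\beta\rceil,\qquad r=\sqrt{m/u}.
\]
Since $u\le4m^{1/3}+1\le m$, we have $r\ge1$.  Since $1\le h\le2\sqrt{2z}$, we have
$4z/h^\beta\ge\sqrt{2z}$.  It follows that $u\le8z/h^\beta$ and $\ell(u)\ge h/2$.  Thus
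$u\,\ell(u)^\beta\ge z$.  Raising this to the power $2a_k+1$ gives
$u^{2a_k+1}\ell(u)^{2a_k}\ge m$, that is, $r\le(u\,\ell(u))^{a_k}$.

Lemma~\ref{lem:induction} now provides a read-once formula of depth at most $k$, size at most
$C^kr^2u=n$, and sign degree at least $r$.  Finally, $m/z=m^\beta$ and
$h\ge2^{-k}\log m\ge2^{-k-1}\log n$.  Hence
\[
r\ge\frac{(mh)^{\alpha_k}}{\sqrt8}\ge\frac{(n\log n)^{\alpha_k}}{4\,(2C)^{k/2}},
\]
which is the required bound when $A$ is large enough.
\end{proof}

\subsection{Upper bound}
The exponent $\alpha_k$, and the plan of treating large and small subformulas separately, are
due to O'Donnell and Servedio \cite{OS10}.  The use of rational functions for conjunctions goes
back to Beigel, Reingold, and Spielman \cite{BRS95}.  To save the logarithmic factors we need
two later results.

\begin{theorem}[Reichardt \cite{Rei11}, with \cite{BBCMW01}]\label{thm:rei}
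Every formula of size $s$ is approximated pointwise to within $1/3$ by a polynomial of degree
$O(\sqrt s)$.
\end{theorem}

\begin{theorem}[Sherstov \cite{She13b}]\label{thm:robust}
Let $p:\{-1,+1\}^m\to[-1,1]$ be a polynomial and let $0<\epsilon\le1/2$.  There is a polynomial
$\tilde p:\R^m\to\R$ of degree $O(\deg p+\log(1/\epsilon))$ such that
$|\tilde p(z+y)-p(z)|\le\epsilon$ for all $z\in\{-1,+1\}^m$ and $y\in[-1/3,1/3]^m$.  The implied
constant is absolute.
\end{theorem}

The next lemma combines these with the standard device of cutting a formula into balanced
pieces (see, for example, \cite{Tal14}).  We claim no novelty for it.

\begin{lemma}\label{lem:small}
For $0<\epsilon\le1/2$, every formula of size $s$ is approximated pointwise to within $\epsilon$
by a polynomial of degree $O(\sqrt{s\log(1/\epsilon)})$.
\end{lemma}

\begin{proof}
Let $t=\log(1/\epsilon)$.  If $t>s$, use the exact representation, which has degree at most $s$.
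Otherwise let $q=\lceil s/t\rceil\le2s/t$, and rewrite the formula with binary gates.  As long as
the formula has more than $2q$ leaves, it has a subformula with between $q$ and $2q$ leaves.
Query the value of this subformula, substitute the answer, and simplify.  When at most $2q$
leaves remain, query the whole formula.  This gives a decision tree of depth at most $t+1$ whose
queries are formulas of size at most $2q$.

Regard the queries as independent $\pm1$ variables.  The tree then computes a $\pm1$-valued
polynomial of degree at most $t+1$.  Apply Theorem~\ref{thm:robust} to it, and replace each
variable by the approximation from Theorem~\ref{thm:rei}.  The result has error at most
$\epsilon$ and degree $O(t\sqrt q)=O(\sqrt{st})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 2: ]
Let $\delta=1/(2n)$ and $h=\log(2n)$.  A {\em pair} for a formula of size $s\le n$ consists of two
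polynomials $P,N$, strictly positive on the cube, with $N/P\le s\delta$ on true inputs and
$P/N\le s\delta$ on false inputs.  Its degree is $\max\{\deg P,\deg N\}$.  Since $s\delta\le1/2$,
the polynomial $P-N$ has the same sign as the formula.  Exchanging $P$ and $N$ gives a pair for
the negation.

If $p$ approximates a formula of size $s$ to within $\delta/4$, then $P=\delta$ and
$N=(1-p)^2+\delta^2/16$ form a pair.  By Lemma~\ref{lem:small}, there is thus a pair with $P$
constant and $\deg N\le K\sqrt{sh}$, for an absolute constant $K\ge1$.  For a literal we can take
$\deg N\le2$.  Moreover, if $P_i,N_i$ are pairs for formulas $f_i$, then
\begin{equation}\label{eq:pairs}
P=\prod_iP_i,\qquad N=\sum_iN_i\prod_{j\ne i}P_j
\end{equation}
form a pair for $\bigwedge_if_i$, because $N/P=\sum_iN_i/P_i$ and sizes add.

We show by induction on $k$ that a formula of size $s\le n$ and depth at most $k$ has a pair of
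degree at most $4K(sh)^{\alpha_k}$.  By negating if necessary, we may assume that the formula is
a conjunction of formulas $f_i$ of sizes $s_i$.  For $k=1$ the $f_i$ are literals, and
(\ref{eq:pairs}) has degree at most $2$.

For $k\ge2$, put $Y=(4sh)^{2\alpha_k}$, and call $f_i$ small if $s_ih\le Y$ and large otherwise.
For small $f_i$ use a pair with $P_i$ constant and $\deg N_i\le K\sqrt Y$.  For large $f_i$ use
the induction hypothesis.  As $1/\alpha_k=3-2\alpha_{k-1}$, the degrees for the large $f_i$ sum
to at most
\[
\sum_{f_i\ \mathrm{large}}4K(s_ih)^{\alpha_{k-1}}\le4Ksh\,Y^{\alpha_{k-1}-1}
=KY^{1/(2\alpha_k)+\alpha_{k-1}-1}=K\sqrt Y .
\]
Each product in (\ref{eq:pairs}) contains at most one nonconstant factor from a small $f_i$.  So
the pair has degree at most $2K\sqrt Y\le4K(sh)^{\alpha_k}$, which completes the induction.
Taking $s\le n$ and $h\le2\log n$ proves the theorem.
\end{proof}

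Because $\alpha_k=1/2-1/(2^{k+1}-2)$, Theorem~\ref{thm:main} also locates the depth at which the
bound $\sqrt n$ of \cite{Lee09} becomes nearly tight.

\begin{corollary}
If $k\le\log\log n-\log\log\log n-1$, then $\Delta(n,k)=O(\sqrt{n/\log n})$.  If
$k=\lceil\log\log n\rceil$, then $\Delta(n,k)\ge\sqrt n/(\log n)^{O(1)}$.
\end{corollary}

\begin{proof}
In the first case $2^{k+1}\le\log n/\log\log n$, so $n^{\alpha_k}\le\sqrt n/\log n$.  In the second
case $n^{\alpha_k}\ge\sqrt n/2$ and $A^k=(\log n)^{O(1)}$.
\end{proof}

\section{Conclusion}
When the depth grows with $n$, our two bounds differ by a factor of $2^{O(k)}$, because the
construction in Lemma~\ref{lem:induction} loses a constant factor in size at each level.  We do
not know whether this loss is necessary.  In particular, we leave open whether formulas of size
$n$ and depth $O(\log\log n)$ can have sign degree $\Omega(\sqrt n)$.

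The lower bound uses no quantum arguments.  The upper bound still relies on a quantum algorithm,
through Theorem~\ref{thm:rei}, so it does not provide the direct proof asked for in \cite{Lee09}.

\end{document}
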